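\documentclass[reqno]{amsart}

\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}[1]{{\mathbb{E}}\left[{#1}\right]}
\newcommand{\EE}[2]{{\mathbb{E}}\left[{#1}\,\middle|\,{#2}\right]}

\begin{document}

\title[The limit set of graph based P\'olya urns]{A short proof of the limit set theorem\\ for graph based P\'olya urns}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Each vertex of a finite connected graph holds a bin of balls. In every round, each edge
awards a new ball to one of its endpoints, and the chance of an endpoint is proportional to
the $\alpha$-th power of the content of its bin. Bena\"im, Benjamini, Chen and Lima proved
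that, for every $\alpha>0$, the vector of proportions can only accumulate at equilibria of
the mean vector field.

We deduce this theorem from Jensen's inequality and a telescoping sum. The proof uses no
differential equation, no result on stochastic approximation, and no martingale convergence
theorem.

When $\alpha\le 1$, the same basic estimate shows that the proportions converge almost
surely to a maximizer of an explicit concave function. The argument also applies to
hypergraphs, where it proves a conjecture of Alves, Barros and Lima.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

Fix $\alpha>0$ and a finite connected graph $G=(V,E)$ with vertex set
$V=[m]=\{1,\ldots,m\}$ and $N\ge 1$ edges. We write $i\sim j$ if $\{i,j\}\in E$. Vertex $i$
carries a bin, which holds $B_i(n)$ balls at time $n$; the initial numbers $B_i(0)\ge 1$ are
given. To pass from time $n$ to time $n+1$, each edge independently awards one new ball to
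one of its endpoints. Given the past, the edge $\{i,j\}$ selects $i$ with probability
\begin{align}\label{rule}
\frac{B_i(n)^\alpha}{B_i(n)^\alpha+B_j(n)^\alpha}\,.
\end{align}
At time $n$ there are $T_n=\sum_iB_i(0)+nN$ balls altogether, and the object of study is the
vector of proportions
\begin{align*}
x(n)=(x_1(n),\ldots,x_m(n)),\qquad x_i(n)=\frac{B_i(n)}{T_n}\,.
\end{align*}
This model is due to Bena\"im, Benjamini, Chen and Lima \cite{BBCL}.

Let $\Delta$ be the convex set of probability vectors $v\in\R^m$ such that $v_i+v_j>0$
whenever $i\sim j$. For $v\in\Delta$, put
\begin{align*}
p_i(v)=\frac1N\sum_{j\sim i}\frac{v_i^\alpha}{v_i^\alpha+v_j^\alpha}
\qquad\text{and}\qquad F(v)=p(v)-v.
\end{align*}
Thus $p(v)$ is a probability vector: it is the expected distribution of the new balls when
the current proportions are $v$. The vector field $F$ is continuous on $\Delta$, and its
{\it equilibria set}\footnote{In \cite{BBCL} the domain of $F$ is cut down by the conditions
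$v_i+v_j\ge c$, where $c<1/N$. This gives the same set $\Lambda$, since $p_i+p_j\ge 1/N$
whenever $i\sim j$.} is $\Lambda=\{v\in\Delta:F(v)=0\}$. The {\it limit set} of $x(n)$ is
the set of its subsequential limits. Our purpose is to give a short proof of the main result
of \cite{BBCL}, which is Theorem 1.2 there.

\begin{theorem}[Bena\"im, Benjamini, Chen and Lima]\label{thm general}
For every finite connected graph $G$ and every $\alpha>0$, almost surely all points of the
limit set of $x(n)$ belong to $\Lambda$.
\end{theorem}

The method gives more when $\alpha\le 1$. Consider the function
\begin{align}\label{def L}
L(v)=\frac1{\alpha N}\sum_{\{i,j\}\in E}\log(v_i^\alpha+v_j^\alpha),
\end{align}
which on $\Delta$ is the Lyapunov function of \cite{BBCL} up to an additive constant. It is
continuous on $\Delta$ and tends to $-\infty$ at the other points of the closed simplex.
Hence the set $M$ of its maximizers in $\Delta$ is non-empty.

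\begin{theorem}\label{thm concave}
If $\alpha\le 1$, then almost surely $x(n)$ converges, and its limit belongs to $M$.
\end{theorem}

A bipartite graph is {\it balanced} if its two sides $V_1,V_2$ have the same size.

\begin{corollary}\label{cor}
The set $M$, which almost surely contains $\lim x(n)$ when $\alpha\le 1$, is as follows.
\begin{enumerate}[(a)]
\item If $\alpha<1$, then $M$ is a single point, all of whose entries are positive.
\item If $\alpha=1$, then $M$ is a single point unless $G$ is balanced bipartite, in which
case it is a closed (possibly degenerate) segment.
\item If $G$ is regular and $\alpha\le 1$, then $M$ contains $(1/m,\ldots,1/m)$. If moreover
$G$ is bipartite and $\alpha=1$, then $M$ consists of all probability vectors that are
constant on $V_1$ and on $V_2$.
\end{enumerate}
\end{corollary}

For graphs these conclusions are known. They comprise Theorems 1.1 and 1.4 of \cite{BBCL}
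and the convergence theorems for $\alpha=1$ of Chen and Lucas \cite{CL} and Lima \cite{Lima}.
Our proofs are also valid for hypergraphs, for which convergence at $\alpha=1$ was
conjectured by Alves, Barros and Lima \cite{ABL}; see Section~\ref{section variants}.

The original proof of Theorem~\ref{thm general} compares $x(n)$ with the solutions of
$\dot v=F(v)$. It controls the noise by martingale convergence, invokes Bena\"im's theorems
on chain recurrence of limit sets \cite{B96,B99}, and applies Sard's theorem to $L$ on each
face of the simplex. The later accounts that we know of \cite{CL,Lima,ABL} take the same
route, and the dynamical approach also underlies the work on related urns in
\cite{HHKR,Qin}. To obtain the results for $\alpha\le 1$, unstable equilibria are excluded in
\cite{BBCL} by a coupling and Chernoff bounds, and segments of equilibria are handled in
\cite{CL,Lima} by shadowing and invariant manifolds.

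We work with the random process only. Lemma~\ref{lemma drift} bounds from below the expected
increment of $\log x_i(n)$, with an error that telescopes. Both theorems come from averaging
this bound over $i$. With the weights $p_i(x(n))$, Jensen's inequality turns the average into
a lower bound for the expected increment of $L(x(n))$, of order $\|F(x(n))\|^2/n$. Since $L$
is bounded above and $x(n)$ moves slowly, Theorem~\ref{thm general} follows. With the weights
$w_i$, where $w\in M$, we get Theorem~\ref{thm concave}.

Several of these ideas have been used before. Summing the drift of a potential, and then using
the slow motion of the iterates, is a classical scheme for stochastic gradient methods; see
\cite{RS,BT}. In its usual form it needs a Lipschitz gradient, which $L$ does not have in
general (Remark~\ref{remark regularity}). Among reinforced processes, the closest precedent
we know is the work of Hu, Skyrms and Tarr\`es \cite{HST}, who show by direct calculation
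that the potential of a signaling game is a submartingale. Lemma~\ref{lemma jensen} is the
inequality behind the EM algorithm \cite{DLR}. Logarithmic supermartingales for the classical
P\'olya urn appear e.g. in \cite{Volkov}, and $\sum_iw_i\log v_i$ serves in \cite{CL} as a
Lyapunov function for the differential equation. The end of the proof of
Theorem~\ref{thm concave} is the standard argument for stochastic quasi-Fej\'er sequences;
see \cite{CP}. What we add is the observation that Lemmas~\ref{lemma drift}
and~\ref{lemma jensen} together replace the Taylor expansion of $L$, for every $\alpha$ and
arbitrarily close to the boundary. No result of the papers just cited is used in the proofs.

\section{The logarithmic drift}\label{section drift}

Let $\mathcal F_n=\sigma(x(0),\ldots,x(n))$, let $\|\cdot\|$ be the maximum norm on $\R^m$,
and let $\gamma_n=N/T_n$, so that $\sum_n\gamma_n=\infty$. Each $x(n)$ has positive entries
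and takes finitely many values, so no question of integrability will arise.

The gain $C_i(n+1)=B_i(n+1)-B_i(n)$ of bin $i$ satisfies
\begin{align}\label{gain}
0\le C_i(n+1)\le N\qquad\text{and}\qquad \EE{C_i(n+1)}{\mathcal F_n}=Np_i(x(n)),
\end{align}
by (\ref{rule}). Since $x_i(n+1)-x_i(n)=(C_i(n+1)-Nx_i(n))/T_{n+1}$, we have
\begin{align}\label{slow}
\|x(n+1)-x(n)\|\le\gamma_n.
\end{align}
Also, $B_i(n)+B_j(n)\ge n$ whenever $i\sim j$. Hence every subsequential limit $v$ of $x(n)$
has $v_i+v_j\ge 1/N$, and so belongs to $\Delta$.

The errors will be absorbed by the positive non-increasing sequence
\begin{align*}
R_n=\sum_{j=1}^m\frac{N}{B_j(n)}\,.
\end{align*}

\begin{lemma}\label{lemma drift}
For all $i\in[m]$ and $n\ge 0$,
\begin{align*}
\EE{\log\frac{x_i(n+1)}{x_i(n)}+R_n-R_{n+1}}{\mathcal F_n}\ge\gamma_n\frac{F_i(x(n))}{x_i(n)}\,.
\end{align*}
\end{lemma}

\begin{proof}
Write $b=B_i(n)$ and $c=C_i(n+1)$. Since $\log t\ge 1-1/t$, $c\le N$, and no bin loses balls,
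\begin{align*}
\log\frac{b+c}{b}\ge\frac{c}{b+c}=\frac cb-c\left(\frac1b-\frac1{b+c}\right)\ge\frac cb-(R_n-R_{n+1}).
\end{align*}
Subtracting $\log(T_{n+1}/T_n)=\log(1+\gamma_n)\le\gamma_n$, we get
\begin{align*}
\log\frac{x_i(n+1)}{x_i(n)}+R_n-R_{n+1}\ge\frac cb-\gamma_n.
\end{align*}
By (\ref{gain}), the conditional expectation of $c/b$ is $\gamma_np_i(x(n))/x_i(n)$.
\end{proof}

\section{The general case: proof of Theorem~\ref{thm general}}\label{section general}

\begin{lemma}\label{lemma jensen}
If $x,y\in\Delta$ have positive entries, then
\begin{align*}
L(y)-L(x)\ge\sum_{i=1}^mp_i(x)\log\frac{y_i}{x_i}\,.
\end{align*}
\end{lemma}

\begin{proof}
Fix an edge $\{i,j\}$, and let $q=x_i^\alpha/(x_i^\alpha+x_j^\alpha)$. By concavity of the
logarithm,
\begin{align*}
\log\frac{y_i^\alpha+y_j^\alpha}{x_i^\alpha+x_j^\alpha}
=\log\left(q\,\frac{y_i^\alpha}{x_i^\alpha}+(1-q)\frac{y_j^\alpha}{x_j^\alpha}\right)
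\ge\alpha q\log\frac{y_i}{x_i}+\alpha(1-q)\log\frac{y_j}{x_j}\,.
\end{align*}
Now sum over the edges and divide by $\alpha N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm general}]
Let $Z_n=L(x(n))-R_n$, and abbreviate $x_i(n)$, $p_i(x(n))$, $F_i(x(n))$ to $x_i$, $p_i$,
$F_i$. Multiply the inequality of Lemma~\ref{lemma drift} by $p_i$, sum over $i$, and apply
Lemma~\ref{lemma jensen}. Because $p_i=x_i+F_i$ and $\sum_iF_i=0$, the result is
\begin{align*}
\EE{Z_{n+1}-Z_n}{\mathcal F_n}\ge\gamma_n\sum_{i=1}^m\frac{p_iF_i}{x_i}
=\gamma_n\sum_{i=1}^m\frac{F_i^2}{x_i}\ge\gamma_n\|F(x(n))\|^2.
\end{align*}
Take expectations and sum over $n$. As $Z_n\le(\log 2)/\alpha$, we obtain
\begin{align}\label{summable}
\E{\sum_{n\ge 0}\gamma_n\|F(x(n))\|^2}\le\frac{\log 2}{\alpha}-Z_0<\infty.
\end{align}
So the series in (\ref{summable}) converges almost surely. Fix a realization for which it does.

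Suppose that $F(v)\neq 0$ for some subsequential limit $v\in\Delta$. By continuity, there is
$\varepsilon>0$ such that $\|F(u)\|\ge\varepsilon$ for all $u\in\Delta$ with
$\|u-v\|\le 2\varepsilon$. Take any $n$ with $\|x(n)-v\|\le\varepsilon$, and let $k\ge n$ be
the least integer such that $\gamma_n+\cdots+\gamma_k>\varepsilon$. By (\ref{slow}),
$\|x(l)-x(n)\|\le\varepsilon$ for $n\le l\le k$, and therefore
\begin{align*}
\sum_{l=n}^k\gamma_l\|F(x(l))\|^2\ge\varepsilon^3.
\end{align*}
Since $n$ can be taken arbitrarily large, this contradicts the convergence of the series.
\end{proof}

\begin{remark}\label{remark regularity}
The only regularity of $F$ that we used is continuity. This matters already when $G$ is a
single edge. If $\alpha<2$ and $\alpha\ne1$, then the Hessian of $L$ is unbounded near
$(0,1)$. If $\alpha<1$, then $F_1(t,1-t)\sim t^\alpha$ as $t\to 0$, so $F$ is not Lipschitz
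and several integral curves start at $(0,1)$. The limit set theorem, in the form quoted in
\cite[Theorem 3.3]{BBCL}, assumes uniqueness of integral curves, so for $\alpha<1$ its use
calls for a supplementary argument. The proof above needs none.
\end{remark}

\section{The concave case: proof of Theorem~\ref{thm concave}}\label{section concave}

In this section $\alpha\le 1$. Then each $v_i^\alpha+v_j^\alpha$ is concave in $v$, hence so
is $L$. At a point $x\in\Delta$ with positive entries we have
$\partial L/\partial x_i=p_i(x)/x_i$. Thus, for such $x$ and all $w\in\Delta$,
\begin{align}\label{tangent}
L(w)-L(x)\le\sum_{i=1}^m(w_i-x_i)\frac{p_i(x)}{x_i}=\sum_{i=1}^mw_i\frac{F_i(x)}{x_i}\,.
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm concave}]
Let $L^*=\max_\Delta L$. For $w\in M$, put
\begin{align*}
H_n(w)=-\sum_{i=1}^mw_i\log x_i(n)\qquad\text{and}\qquad Y_n=H_n(w)+R_n.
\end{align*}
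Multiply the inequality of Lemma~\ref{lemma drift} by $w_i$, sum over $i$, and apply
(\ref{tangent}):
\begin{align*}
\EE{Y_n-Y_{n+1}}{\mathcal F_n}\ge\gamma_n\left[L^*-L(x(n))\right]\ge 0.
\end{align*}
So $Y_n$ is a nonnegative supermartingale. We claim that, almost surely,
\begin{enumerate}[(i)]
\item $\sum_n\gamma_n\left[L^*-L(x(n))\right]<\infty$, and
\item $H_n(w)$ has a finite limit for all $w\in M$ simultaneously.
\end{enumerate}
Indeed, the series in (i) has expectation at most $Y_0$. For a fixed $w\in M$, the sequence
$H_n(w)=Y_n-R_n$ almost surely has a finite limit, by the supermartingale convergence theorem
and the monotonicity of $R_n$. Apply this to finitely many points of $M$ whose linear span
contains $M$. Since $H_n(w)$ is linear in $w$, (ii) follows.

Fix a realization satisfying (i) and (ii). By (i) and $\sum_n\gamma_n=\infty$, some
subsequence of $x(n)$ converges to a point $v\in M$. Let $S=\{i:v_i>0\}$. By (ii), $H_n(v)$
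converges, and evaluating the limit along that subsequence gives
\begin{align*}
\lim_{n\to\infty}\sum_{i\in S}v_i\log\frac{x_i(n)}{v_i}=0.
\end{align*}
Let $u$ be any subsequential limit of $x(n)$. Each term of this sum is bounded above, so
$u_i>0$ for $i\in S$, and
\begin{align*}
0=\sum_{i\in S}v_i\log\frac{u_i}{v_i}\le\sum_{i\in S}(u_i-v_i)\le 0.
\end{align*}
The inequality $\log t\le t-1$ is strict for $t\neq 1$. Hence $u_i=v_i$ for all $i\in S$, and
$u=v$ because both are probability vectors. This proves that $x(n)\to v$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}

(a) For $\alpha<1$ the function $t^\alpha$ is strictly concave. Every vertex lies on an edge,
so $L$ is strictly concave and $M$ is a single point $v$. Suppose that $v_i=0$. Take
$j\sim i$, so that $v_j>0$, and let $e_i$ be the $i$-th coordinate vector. By (\ref{def L}),
\begin{align*}
L\left(\frac{v+te_i}{1+t}\right)-L(v)\ge\frac1{\alpha N}\log\left(1+\frac{t^\alpha}{v_j^\alpha}\right)-\log(1+t).
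\end{align*}
The right hand side is positive for small $t>0$, a contradiction.

\medskip
\noindent (b) Fix $v\in M$. For $\alpha=1$, $L$ is a strictly concave function of the edge
sums. Hence a probability vector $v+h$ belongs to $M$ if and only if $h_i+h_j=0$ whenever
$i\sim j$. As $G$ is connected, this means that $h=0$ if $G$ has an odd cycle, and that
$h=t(\mathbf 1_{V_1}-\mathbf 1_{V_2})$ for some $t\in\R$ if $G$ is bipartite. In the latter
case $\sum_ih_i=0$ forces $t=0$, unless $G$ is balanced. If $G$ is balanced, then $M$ is the
intersection of the closed simplex with the line $v+\R(\mathbf 1_{V_1}-\mathbf 1_{V_2})$.

\medskip
\noindent (c) Let $u=(1/m,\ldots,1/m)$. If all degrees equal $r$, then $p_i(u)=r/(2N)=1/m$.
So $F(u)=0$, and (\ref{tangent}) with $x=u$ shows that $u\in M$. A regular bipartite graph is
balanced, so the last assertion follows from the proof of (b) with $v=u$. \qed

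\section{A variant of the model: hypergraphs}\label{section variants}

Following \cite[\S9.2]{BBCL}, let $E$ now be any family of $N\ge 1$ non-empty subsets of
$[m]$. At each step every $e\in E$ awards one ball, and it selects $i\in e$ with probability
proportional to $B_i(n)^\alpha$. Let $\Delta$ be the set of probability vectors such that
$\sum_{j\in e}v_j>0$ for all $e\in E$, put
\begin{align*}
p_i(v)=\frac1N\sum_{e\ni i}\frac{v_i^\alpha}{\sum_{j\in e}v_j^\alpha}\,,\qquad
L(v)=\frac1{\alpha N}\sum_{e\in E}\log\sum_{j\in e}v_j^\alpha,
\end{align*}
and define $F$, $\Lambda$ and $M$ from these as before.

\begin{theorem}\label{thm hypergraph}
Theorems~\ref{thm general} and~\ref{thm concave} hold for every finite hypergraph.
\end{theorem}

\begin{proof}
Relations (\ref{gain}) and (\ref{slow}) are unchanged, hence so is Lemma~\ref{lemma drift}.
Subsequential limits lie in $\Delta$ because $\sum_{j\in e}B_j(n)\ge n$. In
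Lemma~\ref{lemma jensen}, use concavity of the logarithm with the weights
$x_i^\alpha/\sum_{j\in e}x_j^\alpha$, $i\in e$. In (\ref{summable}), replace $\log 2$ by
$\log m$. Finally, $\partial L/\partial x_i=p_i(x)/x_i$ still holds, and $L$ is concave for
$\alpha\le 1$, which gives (\ref{tangent}). The two proofs use nothing else about the model.
\end{proof}

For $\alpha=1$, Alves, Barros and Lima \cite{ABL} proved that $x(n)$ converges when the
incidence matrix is injective on vectors of zero sum and, for a general hypergraph, on the
event that the limit set avoids the boundary of the simplex. Theorem~\ref{thm hypergraph}
removes these restrictions. It proves their Conjecture 1.4 and answers Question 3 of
\cite{Lima}.

\section{Further questions}

When $\alpha>1$ the function $L$ is not concave, and we lose (\ref{tangent}). Our method
therefore does not decide Question 2 of \cite{Lima}.

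\begin{problem}
Is there a comparably elementary argument showing that $x(n)$ converges almost surely when
$\alpha>1$?
\end{problem}

The bound (\ref{summable}) is explicit, but it controls $\|F(x(n))\|$ only on average in $n$.
The next question is a form of Problem 11.3 of \cite{BBCL}.

\begin{problem}
Can Lemma~\ref{lemma drift} be used to find the rate at which $x(n)$ approaches $\Lambda$?
\end{problem}

\end{document}
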